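\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{add}[lema]{Addendum}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\smin}{\setminus}
\newcommand{\ssq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\homeo}{Homeo}

\title[Minimal sets of torus homeomorphisms]{An elementary proof of the
classification of minimal sets of torus homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

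\begin{document}

\begin{abstract}
J\"ager, Kwakkel and Passeggi divided the minimal sets of torus
homeomorphisms into three types, according to the components of the
complement, and described the dynamics in each type. We give a short proof of
their full theorem from textbook facts. It needs no prime ends, fixed point
theorems or rotation sets, and it does not invoke Moore's theorem. The main new
step is a topological lemma on three domains with a common boundary. It shows
directly that a connected minimal set in the sphere has at most two periodic
complementary components. The dynamics on the essential annuli is read off from
an invariant measure.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A minimal set of a circle homeomorphism is finite, a Cantor set, or the circle
itself. On surfaces there are many more possibilities, and it has proved useful
to sort them by the shape of the complement. Bi\'s, Nakayama and Walczak
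\cite{BNW} treated locally connected minimal sets, Matsumoto and Nakayama
\cite{MN} connected minimal sets in the sphere, and Kwakkel \cite{Kw}
non-resonant homeomorphisms of the torus. The classification for arbitrary torus
homeomorphisms is due to J\"ager, Kwakkel and Passeggi \cite{JKP}. Passeggi and
Xavier \cite{PX} later obtained a version for higher genus. The purpose of this
note is to give a short and elementary proof of the theorem of \cite{JKP}.

We use the terminology of that paper. Write $\pi\colon\R^2\to\T^2=\R^2/\Z^2$ for
the projection. A \emph{domain} is a connected open set and a \emph{continuum}
is a non-empty connected compact set. A \emph{disk} is a domain homeomorphic to
$\R^2$, and an \emph{annulus} is a domain homeomorphic to $\A=\T^1\times\R$. A
disk $D\ssq\T^2$ is \emph{bounded} if each component of $\pi^{-1}(D)$ is. A
domain $U\ssq\T^2$ is \emph{essential} or \emph{doubly essential} if the image
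of $\pi_1(U)$ in $\pi_1(\T^2)$ has rank one or two, respectively. An
\emph{essential circloid} is a continuum $C$ in an essential annulus $R$ such
that $R\smin C$ has exactly two components, one at each end of $R$, and no
proper subcontinuum of $C$ has this property.

Let $\M$ be a minimal set of $f\in\homeo(\T^2)$. A set is \emph{periodic} if
some positive iterate of $f$ maps it onto itself. A component of
$\M^c=\T^2\smin\M$ which is not periodic is \emph{wandering}. We call $\M$ an
\emph{extension of a periodic orbit} (or \emph{of a Cantor set}) if there are
$\widetilde f\in\homeo(\T^2)$ and a continuous surjection
$\Phi\colon\T^2\to\T^2$, homotopic to the identity, such that
$\Phi\circ f=\widetilde f\circ\Phi$ and the $\widetilde f$-minimal set
$\Phi(\M)$ is finite (or a Cantor set).

\begin{teo}[Classification Theorem, \cite{JKP}]\label{main}
Every minimal set $\M\neq\T^2$ of a homeomorphism $f$ of $\T^2$ is of one of the
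following types.
\begin{enumerate}
\item[(1)] All components of $\M^c$ are disks, and the bounded ones are
wandering.
\item[(2)] At least one component of $\M^c$ is an essential annulus, and each
component is an essential annulus or a wandering disk. Moreover, either
 \begin{enumerate}
 \item[(i)] all the annuli are periodic, and $\M$ is the orbit of $\partial C$
 for a periodic essential circloid $C$, or
 \item[(ii)] all components are wandering, and $f$ is semiconjugate to an
 irrational rotation of the circle.
 \end{enumerate}
\item[(3)] One component of $\M^c$ is doubly essential and all others are
bounded disks. Moreover, $\M$ is an extension of either \textup{(i)} a periodic
orbit or \textup{(ii)} a Cantor set.
\end{enumerate}
\end{teo}

The proof in \cite{JKP} begins with a theory of fill-ins on the torus. For
type~2 it uses rotation intervals, a semiconjugacy result of Koropecki
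\cite{Ko} and J\"ager's construction of circloids \cite{Ja}. For type~3 it uses
Moore's decomposition theorem. Its deepest dynamical input, which excludes
periodic disks in type~2, is the following part of a theorem of Matsumoto and
Nakayama.

\begin{teo}[\cite{MN}]\label{sphere}
If a continuum $X\ssq\Sp$ is a minimal set of $g\in\homeo(\Sp)$, then at most
two components of $\Sp\smin X$ are periodic.
\end{teo}

In \cite{MN} this is obtained from Carath\'eodory's prime ends and the
Cartwright--Littlewood theorem. We do not quote any of these results. In
particular, we prove Theorem~\ref{sphere} from scratch, by comparing the cyclic
orders in which three domains arrive at a small disk and at its image.

The closest earlier argument is the triple boundary lemma of Koropecki,
Le~Calvez and Tal \cite{KLT}. We take from it the observation that three
disjoint arcs between a disk and its image reverse the cyclic order, whereas the
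map preserves it. To reach a contradiction, \cite{KLT} requires that the three
domains have no boundary trapping regions, as is the case for non-wandering
maps. No such hypothesis is given here. Its place is taken by
Lemma~\ref{gates}, which involves no dynamics and which is, to our knowledge,
new. The second main simplification is to parametrise the essential annuli by an
invariant measure, as one classically does for the points of a circle. The
alternative in type~2 then just says that an isometry of the circle has finite
order or is an irrational rotation. Further debts are recorded where they occur.

Section~\ref{topology} lists the standard facts we use and proves two
topological lemmas. Theorems~\ref{main} and~\ref{sphere} are proved in
Section~\ref{classification}, and Section~\ref{remarks} comments on the scope of
the argument.

\section{Topological Constructions}\label{topology}

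\subsection{Notation and standard facts}

A \emph{closed disk} is a set homeomorphic to the closed unit disk. We orient
$\Sp$, and orient the boundary of each closed disk in $\Sp$ so that the disk
lies on its left. We freely use the Jordan--Schoenflies theorem and intersection
numbers of curves, as well as the following facts.
\begin{enumerate}
\item[(F1)] A plane domain which contains the inside of each of its Jordan
curves is a disk. The boundary of a disk in $\Sp$ is connected. See \cite{Ne}.
\item[(F2)] A connected, non-compact, orientable surface without boundary is
exhausted by compact connected subsurfaces and has free fundamental group. It is
a disk if this group is trivial, and an annulus if it is $\Z$. See
\cite[Chapter~I]{AS}.
\item[(F3)] (Borsuk) If a compact set $X\ssq\Sp\smin\{p,q\}$ separates $p$ from
$q$, then the inclusion $X\to\Sp\smin\{p,q\}$ is not null-homotopic. See
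\cite[Lemma~62.2]{Mu}.
\item[(F4)] In a compact minimal set, all forward and all backward orbits are
dense. The set carries an invariant probability measure (Krylov--Bogolyubov),
which has full support by minimality. See \cite{KH}.
\end{enumerate}
We also need a well-known remark about iterates.

\begin{lema}\label{iterates}
Let $\M$ be a minimal set of a homeomorphism $f$, and let $q\geq1$. Then every
$f^q$-invariant continuum in $\M$ is minimal for $f^q$ and open in $\M$.
\end{lema}

\begin{proof}
Take an $f^q$-minimal set $Y\ssq\M$. The sets $Y,f(Y),\dots,f^{q-1}(Y)$ are
$f^q$-minimal, so any two are equal or disjoint. Their union is $f$-invariant
and hence equal to $\M$, so each of them is open in $\M$. An $f^q$-invariant
continuum lies in one of them, and therefore coincides with it.
\end{proof}

\subsection{Three domains with a common boundary}\label{three}

Let $X\ssq\Sp$ be a continuum, and let $U_1,U_2,U_3$ be distinct components of
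$\Sp\smin X$ with $\partial U_i=X$. Fix points $p_i\in U_i$. Let $B$ be a closed
disk containing none of these points. An \emph{$i$-path to $B$} is a path in
$U_i$ which starts at $p_i$ and ends at its first visit to $B$. Its endpoint is
an \emph{$i$-gate} of $B$. A \emph{triple of gates} $(a_1,a_2,a_3)$ consists of
an $i$-gate $a_i$ for each $i$. Its \emph{sign} is its cyclic order on
$\partial B$.

\begin{lema}\label{gates}
Denote by $B_x$ the closed round disk with centre $x$ and radius $\eps$. For
every sufficiently small $\eps>0$ there is a point $x\in X$ such that all
triples of gates of $B_x$ have the same sign.
\end{lema}

\begin{proof}
Take $\eps$ so small that the disks $B_x$, $x\in X$, are strictly convex and
contain none of the $p_i$. We construct three subsets $X_1,X_2,X_3$ of $X$ which
are open, non-empty and pairwise disjoint. Any point outside them will have the
required property.

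For $\{i,j,k\}=\{1,2,3\}$, consider the universal cover of the annulus
$A_i=\Sp\smin\{p_j,p_k\}$, and fix a lift $\tilde p_i$ of $p_i$. Each lift
$\tilde x$ of a point $x\in X$ is the centre of a lift $B_{\tilde x}$ of $B_x$.
Say that $\tilde x$ is \emph{reached} if some $i$-path to $B_x$ lifts to a path
from $\tilde p_i$ to $B_{\tilde x}$. Since $U_i$ meets $B_x$, each $x\in X$ has
a reached lift. Let $X_i$ be the set of $x\in X$ with at least two reached
lifts.

\emph{$X_i$ is open in $X$ and non-empty.} By prolonging or truncating paths,
one sees that $\tilde x$ is reached if and only if some path in the preimage of
$U_i$ joins $\tilde p_i$ to $\inte B_{\tilde x}$ and avoids all other lifts of
$B_x$. As paths are compact, this is an open condition on $\tilde x$. Hence
$X_i$ is open. If $X_i$ were empty, the same openness would make the unique
reached lift a continuous function of $x\in X$. The inclusion $X\to A_i$ would
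then factor through a plane, contrary to (F3).

\emph{A description of $X_i$ by gates.} Let $\alpha,\alpha'$ be $i$-paths to
$B_x$, with endpoints $a,a'$. Together with the chord $[a,a']$ they form a loop,
which is non-contractible in $A_i$ exactly when they reach different lifts of
$x$. Take any $j$-path and any $k$-path to $B_x$, with endpoints $b$ and $c$.
Together with the chord $[b,c]$ they form a path from $p_j$ to $p_k$. The loop
is non-contractible exactly when its intersection number with this path is
non-zero. Since $U_1,U_2,U_3$ are disjoint, the loop and the path can meet only
at a crossing of the two chords. Thus
\begin{equation}\label{cross}
\alpha,\alpha'\text{ reach different lifts of }x
\iff \{a,a'\}\text{ separates }b\text{ from }c\text{ in }\partial B_x .
\end{equation}
Note that the left side does not involve $b$ or $c$.

\emph{The $X_i$ are pairwise disjoint.} Suppose that $x\in X_i\cap X_j$, and let
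$c$ be a $k$-gate of $B_x$. By \eqref{cross}, two $i$-gates $a,a'$ separate $c$
from all $j$-gates, and two $j$-gates $b,b'$ separate $c$ from all $i$-gates. In
the interval $\partial B_x\smin\{c\}$, both $b$ and $b'$ then lie strictly
between $a$ and $a'$, and vice versa. This is impossible.

As $X$ is connected, some $x\in X$ belongs to none of the $X_i$. For this $x$,
\eqref{cross} shows that replacing one gate in a triple never changes the sign.
Any two triples differ by three such replacements.
\end{proof}

\subsection{Collapsing the complement of a domain}

The next lemma is the special case of Moore's theorem that we need. It follows
from the classical device of shrinking nested disks (see \cite{Da}), and we
include the argument.

\begin{lema}\label{collapse}
Let $V\subsetneq\T^2$ be a domain such that $\pi_1(V)\to\pi_1(\T^2)$ is onto,
and let $K=\T^2\smin V$. Then $K$ is contained in a finite union of disjoint
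closed disks. Further, there is a continuous surjection
$\Phi\colon\T^2\to\T^2$, homotopic to the identity, whose fibres are the
components of $K$ and the points of $V$, and for which $\Phi(K)$ is totally
disconnected.
\end{lema}

\begin{proof}
Exhaust $V$ by compact connected subsurfaces $S_n\ssq\inte S_{n+1}$, such that
$\inte S_1$ contains two loops generating $\pi_1(\T^2)$. A boundary circle of
$S_n$ misses both loops. It is therefore null-homotopic and bounds a closed
disk, which cannot contain $S_n$. Hence $K_n=\T^2\smin\inte S_n$ is a finite
union of disjoint closed disks. We have $K_{n+1}\ssq\inte K_n$ and
$\bigcap_nK_n=K$.

Put $\Phi_1=\mathrm{id}$ and $\Phi_{n+1}=\Phi_n\circ s_n$, where the
homeomorphism $s_n$ is chosen as follows. It is the identity outside
$\inte K_n$. In each disk of $K_n$, identified with the unit disk, it is radial,
and it pushes $K_{n+1}$ so close to the centre that the $\Phi_{n+1}$-images of
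the disks of $K_{n+1}$ have diameter less than $1/n$. For $m\geq n$ we have
$\Phi_m=\Phi_n$ outside $K_n$, and $\Phi_m(\Delta)=\Phi_n(\Delta)$ for each disk
$\Delta$ of $K_n$. So the $\Phi_n$ converge uniformly to a map $\Phi$. It is
onto and homotopic to the identity because the $\Phi_n$ are.

In the limit, $\Phi=\Phi_n$ outside $K_n$ and $\Phi(\Delta)\ssq\Phi_n(\Delta)$.
Thus two distinct points have the same image if and only if they lie in a common
disk of $K_n$ for every $n$, that is, in the same component of $K$. Finally, for
every $n$ a connected subset of $\Phi(K)$ lies in one of the disjoint compact
sets $\Phi_n(\Delta)$, so it has diameter zero.
\end{proof}

\section{Classification of minimal sets}\label{classification}

Let $\M\neq\T^2$ be a minimal set of $f\in\homeo(\T^2)$, and let
$\tM=\pi^{-1}(\M)$. We first separate the three types and then treat types~2
and~3 in two addenda.

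\subsection{The three types}

The group generated by the lifts of $f$ contains the integer translations.
Minimality therefore has the following consequence.
\begin{enumerate}
\item[$(*)$] A non-empty relatively open subset of $\tM$ which is invariant
under all lifts of $f$ is equal to $\tM$.
\end{enumerate}
Call the inside $Q$ of a Jordan curve in $\R^2$ \emph{admissible} if
$\partial Q\cap\tM=\emptyset$. The case distinction below corresponds to the one
in \cite[Section~2]{PX}. The counting argument in part (a) is a condensed form
of the one in \cite[Section~3.1]{JKP}.

\begin{prop}\label{types}
\textup{(a)} If no admissible set meets $\tM$, then each component of $\M^c$ is
a disk or an essential annulus, and none is a bounded periodic disk.

\textup{(b)} Otherwise $\M^c$ has an invariant component $V$ for which
$\pi_1(V)\to\pi_1(\T^2)$ is onto, and all other components are bounded disks.
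\end{prop}

\begin{proof}
(a) By (F1), all components of $\R^2\smin\tM$ are disks. So for each component
$U$ of $\M^c$ the map $\pi_1(U)\to\pi_1(\T^2)$ is injective. A free subgroup of
$\Z^2$ is trivial or cyclic, so by (F2) $U$ is a disk or an essential annulus.

Suppose that a component $D$ is a bounded periodic disk. The lifts of its
iterates form a locally finite family $\mathcal D$, which every lift of $f$
permutes. For $z\in\tM$ let
\[
\mathcal D(z)=\{\Delta\in\mathcal D\mid z\in\partial\Delta\}.
\]
This set is finite, and $\mathcal D(z')\ssq\mathcal D(z)$ for $z'$ near $z$. The
points where its cardinality is smallest thus form an open subset of $\tM$,
which is all of $\tM$ by $(*)$. Consequently $\mathcal D(z)$ is locally
constant. For $\Delta\in\mathcal D$, the compact set $\partial\Delta$ is
therefore open in $\tM$, and it has a compact polygonal neighbourhood which
misses the rest of $\tM$. The outer boundary of a suitable component of this
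neighbourhood bounds an admissible set meeting $\tM$, a contradiction.

(b) By $(*)$, the admissible sets cover $\tM$. Small round disks cover the rest
of the plane. Since $\T^2$ is compact, finitely many admissible sets and their
integer translates cover $\R^2$. This cover is locally finite, so its maximal
members with respect to inclusion still cover $\R^2$. If two maximal members
intersect, then so do their boundaries, because Jordan domains with disjoint
boundaries are disjoint or nested. As $\R^2$ is connected, the boundaries of the
maximal members form a connected set. This set is $\Z^2$-invariant and misses
$\tM$. The component of $\R^2\smin\tM$ containing it is thus $\Z^2$-invariant,
and projects to a component $V$ of $\M^c$ with $\pi_1(V)\to\pi_1(\T^2)$ onto.

Any two domains with this property intersect. So $f(V)=V$, and $\partial V=\M$
by minimality. By Lemma~\ref{collapse}, any other component $U$ of $\M^c$ lies
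in a closed disk $\Delta$. A Jordan curve in $U$ bounds a disk $Q\ssq\Delta$.
The connected set $V$ misses $\partial Q$ and is not contained in $Q$. Hence $Q$
misses $\overline V\supseteq\M$, so $Q\ssq U$. By (F1), $U$ is a disk, and it is
bounded because it lies in $\Delta$.
\end{proof}

Case (a) without annuli is type~1, for which nothing remains to be shown. Case
(a) with at least one annulus will give type~2, and case (b) will give type~3.

\subsection{Minimal sets of type 2}

\begin{add}\label{type2}
Suppose that some component of $\M^c$ is an essential annulus. Then all disk
components of $\M^c$ are wandering, and \textup{(2)(i)} or \textup{(2)(ii)} of
Theorem~\ref{main} holds.
\end{add}

We begin with the statement about the sphere.

\begin{proof}[Proof of Theorem~\ref{sphere}]
Suppose that three components $U_1,U_2,U_3$ are periodic. By
Lemma~\ref{iterates} we may pass to an iterate, and assume that $g$ preserves
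orientation and each $U_i$. Minimality gives $\partial U_i=X$. Choose
$p_i\in U_i$. After composing $g$ with homeomorphisms compactly supported in the
$U_i$, we may also assume $g(p_i)=p_i$. Since $X$ is minimal and not a single
point, it contains no fixed point. So for small $\eps$ the disk $B=B_x$ of
Lemma~\ref{gates} is disjoint from $g(B)$.

Fix $i$, and let $W$ be the component of $U_i\smin B$ containing $p_i$. We claim
that $W$ meets $g(B)$. If not, then $W\ssq g(W)$, since $g(W)$ is the component
of $U_i\smin g(B)$ containing $p_i$. For all $n\geq0$ we get $W\ssq g^n(W)$, and
hence $W\cap g^n(B)=\emptyset$. By (F4), the interiors of the disks $g^n(B)$,
$n\geq0$, cover $X=\partial U_i$. So $\overline W\ssq U_i$. Thus $W$ is open and
closed in the connected set $\Sp\smin B$, and $W=\Sp\smin B\supseteq g(B)$. This
contradiction proves the claim. The same argument for $g^{-1}$ shows that $W$
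meets $g^{-1}(B)$, that is, $g(W)$ meets $B$.

It follows that there is an $i$-path to $g(B)$ which avoids $B$, and an $i$-path
to $B$ which avoids $g(B)$. Their union contains an arc in $U_i$ which joins an
$i$-gate $a_i$ of $B$ to an $i$-gate $b_i$ of $g(B)$ and otherwise misses both
disks. For $i=1,2,3$ these arcs are disjoint, and they cut the annulus between
$B$ and $g(B)$ into three rectangles. The oriented circles $\partial B$ and
$\partial g(B)$ run around this annulus in opposite directions, so
$(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ have opposite signs. But $g^{-1}$ preserves
orientation, each $U_i$ and each $p_i$. It therefore carries $(b_1,b_2,b_3)$ to
a triple of gates of $B$ without changing its sign. So both signs occur at $B$,
contrary to its choice.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{type2}]
Disjoint non-contractible Jordan curves in $\T^2$ are homotopic up to
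orientation. So all annular components of $\M^c$ have the same primitive
homotopy class $\pm v\in\Z^2$. Since $f$ permutes them, it lifts to a
homeomorphism $F$ of $\R^2/\Z v$, which we identify with $\A$. Let
$\pi_\A\colon\A\to\T^2$ be the covering, $T$ its upward deck generator, and
$\hM=\pi_\A^{-1}(\M)$. Let $\E$ be the set of lifts of the annular components.
It is permuted by $F$ and $T$.

For each $E\in\E$ choose a non-contractible Jordan curve $\gamma_E\ssq E$. A
point $z\notin E$ is \emph{above} or \emph{below} $E$ according to its side of
$\gamma_E$. This does not depend on the curve, as any two choices are homotopic
in $E$ up to orientation. The curves $\gamma_E$ are disjoint, so the relation
`above' orders $\E$ linearly.

Take an invariant probability measure with support $\M$, and lift it to a
measure $\mu$ on $\A$ which is invariant under $F$ and $T$. Fix $E_0\in\E$. Let
$H(E)$ be the measure of the set of points between $E_0$ and $E$, with a minus
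sign if $E$ is below $E_0$. If $E'$ is above $E$, then $H(E')-H(E)$ is the
measure of the annulus bounded by $\gamma_E$ and $\gamma_{E'}$. This annulus
meets $\hM$, since $E$ and $E'$ are different components of $\A\smin\hM$. Hence
$H\colon\E\to\R$ is \emph{strictly} increasing. Moreover,
\begin{equation}\label{height}
H(TE)=H(E)+1,\qquad H(FE)=\rho+\sigma H(E),
\end{equation}
where $\rho=H(FE_0)$, and $\sigma=1$ or $-1$ according to whether $F$ fixes or
exchanges the ends of $\A$. The first identity holds because $\gamma_E$ and
$T\gamma_E$ bound a fundamental domain, and the second because $F$ preserves
$\mu$.

\medskip
\emph{Case 1: $\sigma=1$ and $\rho\notin\Q$.} By \eqref{height}, $H(\E)$ is
dense in $\R$. Following Poincar\'e's construction on the circle, we define
$h\colon\A\to\R$ by
\[
h(z)=\sup\{H(E)\mid z\text{ is above }E\}.
\]
Then $h\circ T=h+1$ and $h\circ F=h+\rho$. A point on or above $\gamma_E$ is
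above all lower members of $\E$, and a point on or below $\gamma_E$ is above no
higher member. By density, therefore,
\[
h\geq H(E)\ \text{ on and above }\gamma_E,\qquad
h\leq H(E)\ \text{ on and below }\gamma_E .
\]
If $H(E)<h(z)<H(E')$, then the annulus between $\gamma_E$ and $\gamma_{E'}$ is a
neighbourhood of $z$ on which $H(E)\leq h\leq H(E')$. So $h$ is continuous, and
it descends to a semiconjugacy from $f$ to the rotation by $\rho$.

If $h(z)<h(z')$, then infinitely many of the curves $\gamma_E$ separate $z$ from
$z'$. A component of $\A\smin\hM$ meets at most one of these curves, so $h$ is
constant on it. A periodic component of $\M^c$ would thus give a periodic point
of the rotation. Hence all components are wandering, and (2)(ii) holds.

\medskip
\emph{Case 2: $\sigma=-1$ or $\rho\in\Q$.} By \eqref{height}, there are an even
$q>0$ and an integer $m$ such that $G=T^{-m}F^q$ satisfies $H(GE)=H(E)$ for all
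$E$. Since $H$ is injective, $G$ fixes every $E\in\E$. So all annular components
of $\M^c$ are periodic.

We add the two ends to $\A$ and regard $G$ as a homeomorphism of $\Sp$ which
fixes them. Let $R$ be the annulus between $\gamma_{E_0}$ and $T\gamma_{E_0}$,
and let $\M_0=\hM\cap R$. This is the part of $\hM$ between $E_0$ and $TE_0$, so
it is compact and $G$-invariant. The map $\pi_\A$ embeds $R$ as an essential
annulus in $\T^2$ and conjugates $G|_{\M_0}$ to $f^q|_\M$.

Let $U^-$ be the union of $E_0$, the points below it and the lower end. This is
a $G$-invariant disk, so by (F1) $X=\partial U^-\ssq\M_0$ is a $G$-invariant
continuum. By Lemma~\ref{iterates}, $X$ is minimal for $G$ and open in $\M_0$.
One component of $\Sp\smin X$ is $U^-$. The component $U^+$ containing the upper
end is also invariant, so $\partial U^+=X$ by minimality.

Put $C=\Sp\smin(U^-\cup U^+)\ssq R$. This is the union of $X$ and its remaining
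complementary components, so it is a $G$-invariant continuum, and
$\partial C=X$. Each set $U^\pm\cap R$ arises from the domain $U^\pm$ by
removing a closed disk. These two sets are therefore connected, and they are the
components of $R\smin C$. Suppose that $C'\ssq C$ is a continuum such that
$R\smin C'$ has exactly two components $V^\pm$, one at each end. Then
$V^\pm\supseteq U^\pm\cap R$. Every point of $X$ is a limit of points of both
$V^+$ and $V^-$, so it belongs to neither. Hence $V^\pm\ssq U^\pm$ and $C'=C$.
Thus $\pi_\A(C)$ is a periodic essential circloid. By minimality, $\M$ is the
orbit of its boundary $\pi_\A(X)$, which proves (2)(i).

Finally, suppose that a disk component $D$ of $\M^c$ is periodic. By minimality
the boundaries of its iterates cover $\M$, so we may assume that $\partial D$
meets $\pi_\A(X)$. Let $\widehat D$ be the unique lift of $D$ between $E_0$ and
$TE_0$. By uniqueness, it is periodic under $G$. Its boundary lies in $\M_0$, is
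connected by (F1), and meets the open and closed subset $X$ of $\M_0$. So
$\partial\widehat D\ssq X$. Then $\widehat D$, $U^-$ and $U^+$ are three
distinct periodic components of $\Sp\smin X$, contrary to Theorem~\ref{sphere}.
\end{proof}

\subsection{Minimal sets of type 3}

As in \cite{JKP}, the extension is obtained by passing to a quotient.

\begin{add}\label{type3}
In case \textup{(b)} of Proposition~\ref{types}, $\M$ is an extension of a
periodic orbit or of a Cantor set.
\end{add}

\begin{proof}
Let $\Phi$ be the map given by Lemma~\ref{collapse} for the invariant component
$V$. The homeomorphism $f$ permutes the fibres of $\Phi$. Being a continuous
surjection of compact Hausdorff spaces, $\Phi$ is a quotient map. So $f$ and
$f^{-1}$ descend to mutually inverse continuous maps, and we obtain
$\widetilde f\in\homeo(\T^2)$ with $\Phi\circ f=\widetilde f\circ\Phi$. The set
$\Phi(\M)\ssq\Phi(\T^2\smin V)$ is minimal for $\widetilde f$ and totally
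disconnected. If it has an isolated point, then it is a periodic orbit by (F4).
Otherwise it is a Cantor set.
\end{proof}

Proposition~\ref{types} and Addenda~\ref{type2} and~\ref{type3} together prove
Theorem~\ref{main}.

\section{Remarks and Problems}\label{remarks}

The proof of Theorem~\ref{sphere} cannot be carried over to the torus. Suspend a
Denjoy homeomorphism with three orbits of gaps. The minimal set of the resulting
flow is a continuum, and it is minimal for the time-$t$ map for suitable $t$.
Its complement consists of three invariant unbounded disks. This familiar
example also shows that boundedness cannot be dropped from the statement about
type~1.

Matsumoto and Nakayama prove more than Theorem~\ref{sphere}. When $g$ preserves
orientation and $X$ is not a point, they show that exactly two complementary
components are invariant, and that their prime end rotation numbers are
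irrational. The classification does not need these assertions, and we have not
reproved them.

\begin{problem}[Existence of invariant domains]
Can the existence of the two invariant components also be obtained from an
argument with gates, without prime ends or fixed point theorems?
\end{problem}

\end{document}
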